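\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\sat}{\operatorname{sat}^*}

\begin{document}
\title{\Large\textbf{A SHORT PROOF THAT THE SATURATION NUMBER\\ FOR THE DIAMOND IS $n+1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is diamond-saturated if it is maximal among the families with no induced copy of the two-dimensional Boolean lattice. Ivan and Jaffe proved that such a family has at least $\frac{n+1}{5}$ members, and in a later paper they obtained the sharp bound $n+1$. We give a self-contained proof of the sharp bound that takes about a page. It is a dimension argument: we show that the characteristic vectors of a diamond-saturated family cannot lie in an affine hyperplane of $\mathbb R^n$.
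\end{abstract}

\section{Introduction}
Let $\mathcal P$ be a finite poset and $\cF$ a family of subsets of $[n]=\{1,\dots,n\}$. An \textit{induced copy} of $\mathcal P$ in $\cF$ is a subfamily which, ordered by inclusion, is isomorphic to $\mathcal P$. The family $\cF$ is $\mathcal P$-\textit{saturated} if it has no such subfamily, but acquires one as soon as any further subset of $[n]$ is added. The \textit{induced saturation number} $\sat(n,\mathcal P)$ is the least number of members that a $\mathcal P$-saturated family can have.

This parameter was defined by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}, following work of Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{gerbner} on the non-induced problem. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} conjectured that it is at least $n+1$ whenever it is unbounded. Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} proved a lower bound of order $\sqrt n$ in the unbounded case, and Bastide, Groenland, Ivan and Johnston \cite{polynomial} proved a polynomial upper bound for every poset.

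We are concerned with the \textit{diamond} $\mathcal D_2$. An induced copy of it, which we simply call a diamond, consists of two incomparable sets (the \textit{sides}), a set contained in both (the \textit{bottom}) and a set containing both (the \textit{top}).
\begin{center}
\begin{tikzpicture}[scale=0.8]
\node[label=above:top] (t) at (0,1) {$\bullet$};
\node[label=left:side] (l) at (-1,0) {$\bullet$};
\node[label=right:side] (r) at (1,0) {$\bullet$};
\node[label=below:bottom] (b) at (0,-1) {$\bullet$};
\draw (t) -- (l) -- (b) -- (r) -- (t);
\end{tikzpicture}
\end{center}
The first bounds, from \cite{ferrara}, were $\log_2 n\leq\sat(n,\mathcal D_2)\leq n+1$. The lower bound was raised to $\sqrt n$ by Martin, Smith and Walker \cite{martin}, and by a further constant factor by Ivan \cite{minimal}. Ivan and Jaffe \cite{linear} then settled the order of growth by proving that $\sat(n,\mathcal D_2)\geq\frac{n+1}{5}$. Their argument combines a structural study of saturated families with an induction over an auxiliary class of pairs of set systems. In \cite{exact} they went on to find the exact value, using nested sequences of subfamilies of the minimal and of the maximal members. The purpose of this paper is to give a much shorter proof of their exact result, and hence of the main theorem of \cite{linear}.

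\begin{theorem}\label{main}
For every $n\geq1$ we have $\sat(n,\mathcal D_2)=n+1$. In particular, $\sat(n,\mathcal D_2)\geq\frac{n+1}{5}$ and $\sat(n,\mathcal D_2)=\Theta(n)$.
\end{theorem}

Much of the work in \cite{linear} and \cite{exact} goes into constructing many members of the family and showing that they are distinct. We replace all of this counting by one observation: if a family has at most $n$ members, then the elements of $[n]$ can be given real weights, not all zero, so that all members have the same total weight. We show that saturation makes this impossible.

Section 2 contains two lemmas that we take from earlier work and prove in full. The new step is the weighting argument in Section 3, and Theorem~\ref{main} follows from it in Section 4. Splitting a solution of a linear system into its positive and negative parts is a classical device, familiar from the proof of Radon's theorem. Dimension arguments of a different kind have been used for other saturation problems, for example by Buci\'c, Letzter, Sudakov and Tran \cite{bucic}.

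In Sections 2 and 3, $\cF$ is a fixed diamond-saturated family of subsets of $[n]$, and a \textit{member} always means a member of $\cF$. Note that $\cF$ is non-empty. The words `maximal' and `minimal' refer to inclusion, and equal sets count as comparable. For $w\colon[n]\to\mathbb R$, the \textit{weight} of a set $X\subseteq[n]$ is $w(X)=\sum_{i\in X}w(i)$.

\section{Preliminary lemmas}
The first lemma only restates the definitions in the form in which we use them.

\begin{lemma}\label{basic}
\textup{(i)} If $A,B,R,T$ are members with $R\subseteq A\cap B$ and $A\cup B\subseteq T$, then $A$ and $B$ are comparable.

\textup{(ii)} Every subset $X$ of $[n]$ that is not a member forms a diamond with three members. If $X$ is the top of this diamond, then no member contains both sides. If $X$ is the bottom, then no member is contained in both sides.
\end{lemma}
\begin{proof}
If $A$ and $B$ were incomparable, then $R,A,B,T$ would be distinct and would form a diamond in $\cF$. This proves (i). The first assertion of (ii) holds because $\cF$ is saturated, and the other two follow by applying (i) to the two sides.
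\end{proof}

The next lemma is a version of Proposition 6 of \cite{linear}; see also \cite{minimal} and Section 2 of \cite{exact}. Its proof is a condensed form of the argument in \cite{linear}, and a similar extremal choice already appears in the proof of Lemma 5 of \cite{ferrara}.

\begin{lemma}\label{edge}
Suppose that $i\in[n]$ belongs to every maximal member, but not to every member. Then there is a member $C$ such that $i\in C$ and $C\setminus\{i\}$ is also a member.
\end{lemma}
\begin{proof}
Call a member $C$ \textit{good} if $i\in C$ and $C\setminus\{i\}$ contains a member. Some member omits $i$, and any maximal member containing it is good. We may therefore choose a minimal good member $C$. Suppose that $X=C\setminus\{i\}$ is not a member.

The set $X$ contains a member and is contained in a member, so by Lemma~\ref{basic}(ii) it is a side of a diamond whose other three sets are members. Let $R$ be the bottom, let $Q$ be the other side, and let $T$ be a maximal member containing the top. Since $i\in T$, both $C$ and $Q$ lie between $R$ and $T$, so they are comparable by Lemma~\ref{basic}(i). Now $X\not\subseteq Q$ gives $Q\subsetneq C$, and then $Q\not\subseteq X$ gives $i\in Q$. Moreover, $R\subseteq Q\cap X=Q\setminus\{i\}$. Thus $Q$ is good, which contradicts the choice of $C$.
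\end{proof}

\section{Weighting the ground set}
We now show that $\cF$ does not lie in an affine hyperplane.

\begin{proposition}\label{weights}
Let $w\colon[n]\to\mathbb R$ be such that all members have the same weight. Then $w=0$.
\end{proposition}
\begin{proof}
Suppose that $w\neq0$. Replacing $w$ by $-w$ if necessary, we may assume that $w([n])\geq0$. Let
\[
P=\{i\in[n]:w(i)>0\}\qquad\text{and}\qquad N=\{i\in[n]:w(i)<0\}.
\]
Since $w\neq 0$ and $w([n])\geq0$, the set $P$ is non-empty.

\begin{claim}\label{zero}
Some member is disjoint from $P$, and every member has weight $0$.
\end{claim}
\begin{proof}
Suppose that no member is contained in $[n]\setminus P$. Then $[n]\setminus P$ is not a member, so it forms a diamond with three members, and it can only be the bottom. If $A$ is a side and $T$ is the top, then $T\setminus A$ is a non-empty subset of $P$. Hence $w(T)>w(A)$, a contradiction.

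Thus some member is disjoint from $P$, and so the common weight is at most $0$. The same argument with $N$ in place of $P$ gives a member disjoint from $N$, so the common weight is at least $0$.
\end{proof}

\begin{claim}\label{maximal}
Every maximal member contains $P$.
\end{claim}
\begin{proof}
Let $B$ be a maximal member, and let $X=(B\setminus N)\cup P$. As $w(X)=w(P)>0$, the set $X$ is not a member, so it forms a diamond with three members. Any member contained in $X$ is disjoint from $N$ and has weight $0$. It is therefore disjoint from $P$ as well, and so it is contained in $B$. By Lemma~\ref{basic}(ii), $X$ is not the top of the diamond, so the top is a member $T\supseteq X$.

The set $[n]\setminus T$ is disjoint from $P$, and its weight is $w([n])-w(T)=w([n])\geq0$. It must therefore be disjoint from $N$ too. Hence $T\supseteq X\cup N\supseteq B\cup P$. Since $B$ is maximal, $T=B$, and so $P\subseteq B$.
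\end{proof}

Pick any $i\in P$. By Claims~\ref{zero} and~\ref{maximal}, $i$ belongs to every maximal member but not to every member. Lemma~\ref{edge} then gives two members whose weights differ by $w(i)>0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cF=\{F_1,\dots,F_m\}$ be a diamond-saturated family of subsets of $[n]$. By Proposition~\ref{weights}, the $m-1$ homogeneous linear equations
\[
w(F_j)-w(F_1)=0\qquad(2\leq j\leq m)
\]
in the $n$ real unknowns $w(1),\dots,w(n)$ have only the zero solution. Hence $m-1\geq n$, that is, $|\cF|\geq n+1$.

For the upper bound we use the standard example, the chain $\{\emptyset,[1],[2],\dots,[n]\}$. It has $n+1$ sets and no diamond. If $X$ is a set of size $k$ outside the chain, then $X$ and $[k]$ are incomparable, so $\emptyset,X,[k],[n]$ form a diamond. The chain is therefore diamond-saturated.
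\end{proof}

\section{Concluding remarks}
Proposition~\ref{weights} gives more than a bound on the size. It says that every diamond-saturated family, however large, has $n+1$ members whose characteristic vectors are affinely independent over $\mathbb R$.

It can also be read as a strengthening of the separation property behind the logarithmic bounds of \cite{ferrara, keszegh}. A family separates two elements $i$ and $j$ if one of its sets contains exactly one of them. Equivalently, some set of the family has non-zero weight when $w(i)=1$, $w(j)=-1$ and all other weights are $0$. These special weightings give the lower bound $\log_2 n$, while arbitrary real weightings give $n+1$, the value conjectured in \cite{keszegh} for every poset with unbounded saturation number. It would be interesting to know for which other posets the analogue of Proposition~\ref{weights} holds.

\end{document}
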